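\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}

\begin{document}

\title{The Landis-Oleinik Conjecture in the Exterior Domain by One Carleman Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Landis and Oleinik asked whether a solution of a parabolic equation that
decays faster than every Gaussian at its final time has to be zero. Wu and
Zhang proved this outside a ball, for Lipschitz leading coefficients whose
spatial gradient is at most a small multiple of $1/|x|$. We give a short,
self-contained proof of their theorem. It uses one Carleman inequality with an
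explicit weight, and no backward uniqueness, unique continuation or doubling
theorem.
\end{abstract}

\section{Introduction}

How fast can a nonzero solution of a parabolic equation decay in space at a
single time? The conjecture of Landis and Oleinik \cite{LO} gives this answer:

\medskip
\emph{Under suitable hypotheses on the coefficients at infinity, zero is the
only bounded solution of a linear uniformly parabolic equation in
$\mathbb{R}^n\times[0,T]$ that is $O(e^{-|x|^{2+\varepsilon}})$ at time $T$
for some $\varepsilon>0$.}
\medskip

The statement contains backward uniqueness, which is the case of zero final
data. Outside a ball, with no boundary condition, that case was settled for
the heat operator with bounded lower order terms by Escauriaza, Seregin and
\v{S}ver\'ak \cite{ESS1}.

We reverse time and work with
$$P=\partial_t+\nabla\cdot(\A\nabla),$$
where the real symmetric matrix $\A(x,t)=(a^{ij}(x,t))$ satisfies
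\begin{equation}\label{a1}
\lambda I_n\leq\A\leq\Lambda I_n,\qquad 0<\lambda\leq\Lambda.
\end{equation}

For $\A=I_n$ the conjecture is a theorem of Escauriaza, Kenig, Ponce and Vega
\cite{EKPV1}. Nguyen \cite{Ng} treated Lipschitz coefficients with
$|\nabla_xa^{ij}|=O(|x|^{-1-\varepsilon})$ whose oscillation in time also
decays at infinity. Wu and Zhang required only the Lipschitz bound and
$|\nabla_xa^{ij}|\leq E/|x|$ with $E$ small. Under these assumptions they
obtained backward uniqueness in a half space \cite{WZ1}, and then the
conjecture in the exterior domain \cite{WZ2}. For a recent result on the
related question for ancient solutions, see \cite{AB}.

The only proof of the theorem of \cite{WZ2} that we know of is the original
one, which follows the plan of \cite{Ng}. A first Carleman inequality carries
the fast decay from $t=0$ to small positive times. A second one, with a lemma
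from \cite{EFV} and the unique continuation theorem of \cite{EF}, gives a
conflicting Gaussian lower bound unless $u(\cdot,0)=0$. The backward uniqueness
theorem of \cite{WZ1}, which rests on a further Carleman inequality, then
finishes the argument.

Here one inequality replaces all of these steps. Write $\Omega=\{|x|>1\}$.
Solutions are understood to be continuous, with $\nabla u$, $D^2u$ and
$\partial_tu$ square integrable on compact subsets of $\Omega\times[0,1)$.
(Locally bounded weak solutions have this integrability by the interior $L^2$
estimates, because $\A$ is Lipschitz and $t=0$ is the final time for $P$.)
We prove the theorem of Wu and Zhang in full, with an explicit $E_0$.

\begin{Theorem}\label{mainthm}
Let $M,N>0$ and $0<E\leq E_0=\lambda^2/(9n^2\Lambda)$. In
$(\mathbb{R}^n\backslash B_1)\times[0,1]$, let $\A$ satisfy (\ref{a1}) and
\begin{equation}\label{a2}
|\nabla_xa^{ij}|+|\partial_ta^{ij}|\leq M,\qquad
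|\nabla_xa^{ij}|\leq\frac{E}{|x|},
\end{equation}
and let $u$ satisfy
\begin{equation}\label{equat}
|Pu|\leq N(|u|+|\nabla u|),\qquad |u|\leq Ne^{N|x|^2}.
\end{equation}
If for every $k>0$ there is a constant $C_k$ with
\begin{equation}\label{decay}
|u(x,0)|\leq C_ke^{-k|x|^2}\quad\text{in }\mathbb{R}^n\backslash B_1,
\end{equation}
then $u\equiv0$ in $(\mathbb{R}^n\backslash B_1)\times[0,1]$.
\end{Theorem}

\begin{Corollary}
If the hypotheses of Theorem \ref{mainthm} hold on all of $\mathbb{R}^n$,
then $u\equiv0$ in $\mathbb{R}^n\times[0,1]$.
\end{Corollary}

To see this, fix an integer $j\geq1$ and apply the theorem to
$u(x/j,(t+i)/j^2)$ for $i=0,\dots,j^2-1$ in turn. This gives $u=0$ for
$|x|\geq1/j$.

Theorem \ref{mainthm} is the limiting case of a statement about a single rate
of decay.

\begin{Proposition}[Vanishing Time]\label{vanish}
Let $E\leq E_0$. There is $T_0=T_0(n,\Lambda,\lambda,M,N)\in(0,1]$ with the
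following property. Suppose that (\ref{a1})--(\ref{equat}) hold in
$\Omega\times[0,T_1]$, where $0<T_1\leq T_0$, and that (\ref{decay}) holds
for one $k>0$. Then
$$u(x,t)=0\quad\text{for}\quad x\in\Omega,\quad
\frac{9}{\lambda k}\leq t<\frac{T_1}{2}.$$
\end{Proposition}

To deduce Theorem \ref{mainthm}, let $t_\ast$ be the largest number in $[0,1]$
such that $u=0$ in $\Omega\times[0,t_\ast)$. Then $u(\cdot,t_\ast)$ satisfies
(\ref{decay}) for every $k$, by hypothesis if $t_\ast=0$ and by continuity
otherwise. If $t_\ast<1$, we apply Proposition \ref{vanish} to
$u(x,t_\ast+t)$ with $T_1=\min\{T_0,1-t_\ast\}$ and let $k\to\infty$. We get
$u=0$ for $t_\ast\leq t<t_\ast+T_1/2$, a contradiction. Hence $t_\ast=1$, and
the theorem follows by continuity.

\begin{Remark}
The time $9/(\lambda k)$ is sharp up to the numerical factor. Take
$\A=\lambda I_n$ and $t_1=1/(4\lambda k)$. The function
$$(t_1-t)^{-n/2}e^{-\frac{|x|^2}{4\lambda(t_1-t)}},$$
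extended by zero for $t\geq t_1$, is a bounded solution of $Pu=0$ in
$\Omega\times[0,1]$. It satisfies (\ref{decay}) and is positive for $t<t_1$.
\end{Remark}

We now state the Carleman inequality. For $b,\gamma\geq1$ and
$0<t_0\leq T/2$, put $Q=\Omega\times[0,T]$, $s(t)=1-t/T$ and
\begin{equation}\label{weight}
\Phi=s(t)^2\big(\gamma|x|^{4/3}+|x|^2\big)-b|x|^2+\psi(t),\qquad
\psi(t)=-\frac{\lambda^2}{81}\gamma^3(t_0-t)_+^2.
\end{equation}
Functions in $C_0^\infty(Q)$ need not vanish at $t=0$ or $t=T$.

\begin{Proposition}\label{Prop-C}
Let $E\leq E_0$ and $b,K\geq1$. There are $T_0\in(0,1]$ and $C>0$, depending
only on $n,\Lambda,\lambda,M,b,K$, such that the following holds. If
$T\leq T_0$ and $\A$ satisfies (\ref{a1}) and (\ref{a2}) in $Q$, then for all
$\gamma\geq1$, $0<t_0\leq T/2$ and $v\in C_0^\infty(Q)$,
\begin{equation}\label{C}
\begin{split}
K\int_Qe^{2\Phi}&(v^2+|\nabla v|^2)\,dxdt\leq\int_Qe^{2\Phi}|Pv|^2dxdt\\
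&+\frac{C\gamma^2}{T}\int_\Omega|x|^2e^{2\Phi(x,0)}v(x,0)^2dx\\
&+C\int_\Omega|x|^2e^{-2b|x|^2}\big(v(x,T)^2+|\nabla v(x,T)|^2\big)dx.
\end{split}
\end{equation}
\end{Proposition}

The idea is as follows. Against data of size $e^{-k|x|^2}$, the factor
$e^{\gamma|x|^{4/3}}$ costs at most $e^{\gamma^3/k^2}$. The convexity of
$\gamma|x|^{4/3}$ produces a positive term of order $\gamma^3$ in the Carleman
computation, uniformly in $x$. We spend this term on the concave function
$\psi$, and $\psi(0)$ cancels the cost as soon as $t_0\geq9/(\lambda k)$.
From then on the argument runs as though $u(\cdot,0)$ were zero.

The parts of (\ref{weight}) have precedents. A subquadratic power with a
decreasing time factor is combined with a Gaussian in \cite{WZ1} and in the
first inequality of \cite{WZ2}, following \cite{ESS1,ESS2}. The exponent
$4/3$, an additive function of time, and a multiplier whose sign matches the
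derivative of that function all occur in the second inequality of \cite{WZ2},
which is set on bounded annuli. Related time profiles appear earlier in
\cite{EKPV2,Ng}. What we add is a single weight on all of $\Omega$ in which
the one-sided term $\psi$ both absorbs the initial data and singles out the
time $t_0$. It yields $u(\cdot,t_0)=0$ directly, right up to the unit sphere.
The upper and lower bounds of \cite{WZ2} are not needed, and we do not
reprove them.

Section 2 derives Proposition \ref{vanish} from Proposition \ref{Prop-C},
and Section 3 proves Proposition \ref{Prop-C}.

\section{Proof of the Vanishing Time Estimate}

\emph{Proof of Proposition \ref{vanish}.} Take $T_0$ from Proposition
\ref{Prop-C} with
$$b=N+3,\qquad K=3N^2+1.$$
In this section $C$ may depend on $u$ and on every parameter except $\gamma$.

\medskip
\textbf{Step 1.} Control the gradient at infinity.

Let $0\leq\zeta\in C_0^\infty(\Omega\times[0,T_1))$ and integrate $\zeta^2uPu$
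by parts. The term at $t=0$ has the same sign as the term with
$\zeta^2\langle\A\nabla u,\nabla u\rangle$, so (\ref{equat}) and the Cauchy
inequality give the usual energy estimate
$$\int\zeta^2|\nabla u|^2dxdt\leq
C\int(\zeta^2+\zeta|\partial_t\zeta|+|\nabla\zeta|^2)u^2dxdt,$$
with $C$ independent of $\zeta$. For $T<T_1$ and $j\geq3$, the integral of
$u^2+|\nabla u|^2$ over $\{j\leq|x|\leq j+1\}\times[0,T]$ is therefore
$O(j^{n-1}e^{2N(j+2)^2})$. Summing over $j$, we find
\begin{equation}\label{finite}
\int_0^T\int_{|x|\geq3}e^{-2(N+1)|x|^2}(u^2+|\nabla u|^2)\,dxdt<\infty
\qquad\text{for all }T<T_1.
\end{equation}
For almost every $T\in(0,T_1)$ the inner integral is finite at $t=T$. Fix such
a $T$, and let
$$\frac{9}{\lambda k}\leq t_0\leq\frac T2,\qquad\rho>1.$$
Since $T$ can be arbitrarily close to $T_1$ and $\rho$ to $1$, it suffices to
show that $u(x,t_0)=0$ for $|x|>\rho$.

\medskip
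\textbf{Step 2.} Apply the Carleman inequality.

Let $\eta(x)$ be smooth, with $\eta=0$ for $|x|\leq(1+\rho)/2$ and $\eta=1$
for $|x|\geq\rho$, and put $v=\eta u$. If $\chi_D$ is the characteristic
function of $D=\{(1+\rho)/2\leq|x|\leq\rho\}\times[0,T]$, then
\begin{equation}\label{Pv}
|Pv|^2\leq3N^2(v^2+|\nabla v|^2)+C\chi_D(u^2+|\nabla u|^2).
\end{equation}

Inequality (\ref{C}) is valid for this $v$. Indeed, by density it holds for
$\theta(x/R)v$, where $\theta\in C_0^\infty(\mathbb{R}^n)$ equals $1$ near the
origin. For fixed $\gamma$ the function $\Phi+(N+1)|x|^2$ is bounded above. By
(\ref{decay}), (\ref{finite}), (\ref{Pv}) and the choice of $T$, dominated
convergence applies to each term as $R\to\infty$.

We insert (\ref{Pv}) in (\ref{C}) and absorb the first term on the left. The
integral at $t=T$ does not involve $\gamma$, so
\begin{equation}\label{J}
J\equiv\int_Qe^{2\Phi}v^2dxdt\leq C(I_1+\gamma^2I_2+1),
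\end{equation}
where
$$I_1=\int_De^{2\Phi}(u^2+|\nabla u|^2)\,dxdt,\qquad
I_2=\int_\Omega|x|^2e^{2\Phi(x,0)-2k|x|^2}dx.$$

\textbf{Step 3.} Estimate the terms and let $\gamma\to\infty$.

\medskip
\textbf{Estimate of $I_1$.} Put $\ell=s(t_0)^2\rho^{4/3}>0$ and
$y=(t_0-t)_+$. We have $s(t)^2\leq s(t_0)^2+2y/T$ and $\gamma^3\geq\gamma^2$.
Hence in $D$
$$\Phi\leq\gamma\ell+\frac{2\rho^{4/3}}{T}\,\gamma y
-\frac{\lambda^2}{81}(\gamma y)^2\leq\gamma\ell+C,$$
and $I_1\leq Ce^{2\gamma\ell}$.

\medskip
\textbf{Estimate of $I_2$.} By considering separately
$\gamma\leq k|x|^{2/3}$ and $\gamma>k|x|^{2/3}$, we see that
$\gamma|x|^{4/3}\leq k|x|^2+\gamma^3/k^2$. Since $t_0\geq9/(\lambda k)$,
$$\Phi(x,0)-k|x|^2\leq
\gamma^3\Big(\frac1{k^2}-\frac{\lambda^2t_0^2}{81}\Big)-(b-1)|x|^2\leq-|x|^2,$$
and $I_2\leq C$.

\medskip
\textbf{Estimate of $J$.} Now (\ref{J}) gives $J\leq Ce^{2\gamma\ell}$. For
$t\geq t_0$ we have $\psi=0$, and so
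$$\int_{t_0}^T\int_{|x|>\rho}e^{2\gamma(s(t)^2|x|^{4/3}-\ell)}
e^{-2b|x|^2}u^2dxdt\leq C\qquad\text{for all }\gamma\geq1.$$
Letting $\gamma\to\infty$ shows that $u$ vanishes on the open set
$$\{(x,t):\ |x|>\rho,\ t_0<t<T,\ s(t)^2|x|^{4/3}>s(t_0)^2\rho^{4/3}\}.$$
Every point $(x,t_0)$ with $|x|>\rho$ lies in the closure of this set, and
therefore $u(x,t_0)=0$.\hfill$\Box$

\section{Proof of the Carleman Inequality}

Repeated indices are summed, $\partial_Y=Y_l\partial_l$ for a vector $Y$, and
$\|\cdot\|$ is the operator norm. Pointwise statements hold almost everywhere.
Let $H$ be a smooth function, to be chosen below, and set
$$X=\A\nabla\Phi,\qquad q=\langle\A\nabla\Phi,\nabla\Phi\rangle-\partial_t\Phi,$$
$$\mu=a^{ij}\partial_{ij}\Phi+H,\qquad
\kappa=\mu-\nabla\cdot X=H-\partial_ia^{ij}\partial_j\Phi.$$
For $v\in C_0^\infty(Q)$ and $w=e^\Phi v$ we have
\begin{equation}\label{split}
e^\Phi Pv=Sw+Lw+\kappa w,
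\end{equation}
where
$$Sw=\nabla\cdot(\A\nabla w)+qw,\qquad Lw=\partial_tw-2\partial_Xw-\mu w.$$

The next lemma is the standard Rellich-type computation behind $L^2$ Carleman
inequalities; other forms of it are in \cite{EF,Ng,WZ2}. The functions $X$,
$q$ and $\mu$ are locally Lipschitz and $\kappa$ is never differentiated, so
the coefficients do not have to be mollified.

\begin{Lemma}\label{identity}
Let $\G=\kappa\A+\frac12\partial_t\A-\partial_X\A$. Then
\begin{equation}\label{id}
\begin{split}
\int_QSw\,Lw\,dxdt=&\int_Q\big(\B(\nabla w)+mw^2
+w\langle\A\nabla w,\nabla\mu\rangle\big)dxdt\\
&+\frac12\int_\Omega\big(qw^2-\langle\A\nabla w,\nabla w\rangle\big)dx\Big|_0^T,
\end{split}
\end{equation}
where
$$\B(\xi)=2\langle D^2\Phi\,\A\xi,\A\xi\rangle
+2\langle(\partial_{\A\xi}\A)\nabla\Phi,\xi\rangle+\langle\G\xi,\xi\rangle$$
and $m=m_1+m_2+m_3$, with
$$m_1=2\langle D^2\Phi\,X,X\rangle-\langle\G\nabla\Phi,\nabla\Phi\rangle,$$
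$$m_2=\kappa\,\partial_t\Phi-2\partial_X\partial_t\Phi,\qquad
m_3=\tfrac12\partial_t^2\Phi.$$
\end{Lemma}

\emph{Proof.} Write $\xi=\nabla w$. Integration by parts in $x$ gives the
following, with all integrals taken over $\Omega$:
\begin{align*}
\int\nabla\cdot(\A\xi)\,\partial_tw
&=-\frac12\frac{d}{dt}\int\langle\A\xi,\xi\rangle
+\frac12\int\langle(\partial_t\A)\xi,\xi\rangle,\\
-2\int\nabla\cdot(\A\xi)\,\partial_Xw
&=\int\Big(2\langle\partial_{\A\xi}X,\xi\rangle
-\big\langle((\nabla\cdot X)\A+\partial_X\A)\xi,\xi\big\rangle\Big),\\
-\int\nabla\cdot(\A\xi)\,\mu w
&=\int\big(\mu\langle\A\xi,\xi\rangle+w\langle\A\xi,\nabla\mu\rangle\big),\\
\int qw\,Lw
&=\frac12\frac{d}{dt}\int qw^2
+\int\Big(-\frac12\partial_tq+\partial_Xq-\kappa q\Big)w^2.
\end{align*}
Add these and integrate in $t$. Since
$\partial_YX=\A D^2\Phi\,Y+(\partial_Y\A)\nabla\Phi$, the interior terms
quadratic in $\xi$ add up to $\B(\xi)$. Since
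\begin{align*}
\partial_tq&=\langle(\partial_t\A)\nabla\Phi,\nabla\Phi\rangle
+2\partial_X\partial_t\Phi-\partial_t^2\Phi,\\
\partial_Xq&=\langle(\partial_X\A)\nabla\Phi,\nabla\Phi\rangle
+2\langle D^2\Phi\,X,X\rangle-\partial_X\partial_t\Phi,
\end{align*}
the coefficient of $w^2$ is $m$.\hfill$\Box$

\subsection{Proof of Proposition \ref{Prop-C}}

From now on $C$ depends only on $n,\Lambda,\lambda,M,b,K$. In particular it is
independent of $T\leq1$, $t_0$ and $\gamma$. Put
$$W=\gamma|x|^{4/3}+|x|^2,\qquad h=\tfrac43\gamma|x|^{-2/3}+2,\qquad g=s^2h.$$
In $\Omega$ we have $\nabla W=hx$ and
$$\tfrac12h|x|^2\leq W\leq h|x|^2,\qquad\tfrac13hI_n\leq D^2W\leq hI_n,\qquad
|D^3W|+|\nabla h|\leq Ch.$$
As $\Phi=s^2W-b|x|^2+\psi$, it follows that
\begin{equation}\label{derivs}
\nabla\Phi=(g-2b)x,\qquad\partial_t\Phi=-\frac{2s}{T}W+\psi',\qquad
\nabla\partial_t\Phi=-\frac{2sh}{T}x,
\end{equation}
and
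\begin{equation}\label{hess}
2\langle D^2\Phi\,\A\xi,\A\xi\rangle\geq
\big(\tfrac23\lambda^2g-4b\Lambda^2\big)|\xi|^2.
\end{equation}

Let $\delta=n^2E_0=\lambda^2/(9\Lambda)$. By (\ref{a2}), both
$\|\partial_Y\A\|$ and $|\partial_ia^{ij}Y_j|$ are at most $\delta|Y|/|x|$.
Since $|\nabla\Phi|\leq(g+2b)|x|$, this gives
\begin{equation}\label{errors}
\|\partial_X\A\|\leq\delta\Lambda(g+2b),\qquad
|\langle(\partial_{\A\xi}\A)\nabla\Phi,\xi\rangle|\leq\delta\Lambda(g+2b)|\xi|^2,
\end{equation}
and $|\partial_ia^{ij}\partial_j\Phi|\leq\delta(g+2b)$. We choose
$$H=\delta(g+2b)+d,$$
where the constant $d>0$ is fixed in Step 1. Then
\begin{equation}\label{kappa}
d\leq\kappa\leq2\delta(g+2b)+d.
\end{equation}

\textbf{Step 1.} Estimate the form $\B$.

Note that $3\delta\Lambda=\lambda^2/3$ and $\|\partial_t\A\|\leq nM$. By
(\ref{hess})--(\ref{kappa}),
$$\B(\xi)\geq\Big(\tfrac23\lambda^2g-4b\Lambda^2-3\delta\Lambda(g+2b)
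-\tfrac12nM+\lambda d\Big)|\xi|^2.$$
The bracket equals $\frac13\lambda^2g-C_1+\lambda d$, where
$C_1=4b\Lambda^2+\frac23b\lambda^2+\frac12nM$. We fix $d=(C_1+2K+1)/\lambda$
and obtain
\begin{equation}\label{estB}
\B(\xi)\geq(2K+1)|\xi|^2.
\end{equation}

\textbf{Step 2.} Estimate the function $m$.

\medskip
\textbf{Estimate of $m_1$.} We use (\ref{hess}) with $\xi=\nabla\Phi$, the
first bound in (\ref{errors}), and the upper bound in (\ref{kappa}):
\begin{align*}
m_1&\geq\big(\tfrac13\lambda^2g-C_1-\Lambda d\big)(g-2b)^2|x|^2\\
&\geq\tfrac13\lambda^2g^3|x|^2-C(g^2+1)|x|^2.
\end{align*}

\textbf{Estimate of $m_2$.} Both $\kappa$ and $\psi'$ are nonnegative, so the
term $\kappa\psi'$ may be dropped. By (\ref{derivs}) and (\ref{kappa}),
\begin{align*}
m_2&\geq\frac{sh}{T}\Big(4(g-2b)\langle\A x,x\rangle-2\kappa|x|^2\Big)\\
&\geq\frac{sh}{T}\big(4(\lambda-\delta)g-C\big)|x|^2
\geq\frac{\lambda g^2-Ch}{T}|x|^2.
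\end{align*}
The last inequality uses $\delta\leq\lambda/9$ and $g\leq sh\leq h$.

\medskip
\textbf{Estimate of $m_3$.} For $t<t_0$ we have $s\geq\frac12$, hence
$g\geq\frac13\gamma|x|^{-2/3}$ and
$$\tfrac12\psi''=-\frac{\lambda^2}{81}\gamma^3\geq-\tfrac13\lambda^2g^3|x|^2.$$
For $t>t_0$ we have $\psi''=0$. In both cases
$$m_3=\frac{W}{T^2}+\tfrac12\psi''\geq
\frac{h}{2T^2}|x|^2-\tfrac13\lambda^2g^3|x|^2.$$

When the three estimates are added, the cubic terms cancel:
$$m\geq\Big[\frac{\lambda g^2}{T}+\frac hT\Big(\frac1{2T}-C\Big)
-C(g^2+1)\Big]|x|^2.$$
We take $T_0$ so small that $\frac1{2T_0}-C\geq\lambda$. Since $h\geq1$, for
$T\leq T_0$ we get
\begin{equation}\label{estm}
m\geq\Big(\frac\lambda T-C\Big)(g^2+1)|x|^2.
\end{equation}

\textbf{Step 3.} Absorb the remaining terms.

By (\ref{split}) and the Cauchy inequality,
$$Sw\,Lw\leq\tfrac14(Sw+Lw)^2\leq e^{2\Phi}|Pv|^2+\kappa^2w^2,$$
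$$|w\langle\A\nabla w,\nabla\mu\rangle|\leq|\nabla w|^2+\Lambda^2|\nabla\mu|^2w^2,$$
$$e^{2\Phi}(v^2+|\nabla v|^2)\leq2|\nabla w|^2+(1+2|\nabla\Phi|^2)w^2.$$
The bounds on $D^2W$, $D^3W$ and $\nabla h$, together with (\ref{a2}), give
$|\nabla\mu|\leq C(g+1)$. As $|x|\geq1$, after decreasing $T_0$ once more we
have by (\ref{estm})
$$\kappa^2+\Lambda^2|\nabla\mu|^2+K(1+2|\nabla\Phi|^2)
\leq C(g^2+1)|x|^2\leq m.$$
Inserting these four inequalities and (\ref{estB}) in (\ref{id}), we arrive at
\begin{align*}
K\int_Qe^{2\Phi}(v^2+|\nabla v|^2)\,dxdt\leq&\int_Qe^{2\Phi}|Pv|^2dxdt\\
&+\frac12\int_\Omega\big(\langle\A\nabla w,\nabla w\rangle-qw^2\big)dx\Big|_0^T.
\end{align*}

At $t=0$ the gradient term enters with a minus sign and can be dropped. There
$\psi'\geq0$ and $g=h\leq4\gamma$, so
$$q\leq\Lambda(h-2b)^2|x|^2+\frac{2W}{T}\leq\frac{C\gamma^2}{T}|x|^2.$$
At $t=T$ we have $\Phi=-b|x|^2$ and $\partial_t\Phi=0$. Hence $q\geq0$ and
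$$|\nabla w|\leq e^{-b|x|^2}(|\nabla v|+2b|x||v|).$$
These bounds give the last two terms of (\ref{C}). This proves Proposition
\ref{Prop-C}, and with it Theorem \ref{mainthm}.\hfill$\Box$

\end{document}
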